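\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\crop}{\operatorname{crop}}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{An inclusion--exclusion proof of the polygonal web representation
for consistent polygonal Markov fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
{\it We study consistent polygonal Markov fields with nodes of order two.
Schreiber showed that their edge correlation functions of all orders are
expectations of a signed count, the crop, of subgraphs of a random polygonal
web. We give a short proof of this theorem. The field arises from independent
polygonal walks by annihilation at collisions. We expand the survival of these
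walks by inclusion--exclusion, and find that the graphs indexing the expansion
have the same intensity as the crop graphs of the web. We also show that the
rule which stops separated web edges leaves the crop of each realisation
unchanged.}

\section{Introduction}

Polygonal Markov fields are random families of disjoint polygonal contours in
the plane. They go back to Arak and Surgailis \cite{AS}, and are often compared
with the Ising model, whose phase transition they share \cite{N,S05}. At one
special temperature they are consistent under restriction to convex domains and
can be traced by a system of annihilating particles. In \cite{S08} Schreiber
extended this dynamic representation to non-homogeneous fields and to arbitrary
growing convex windows, and used it to find when edge correlations factorise.

In \cite[Theorem 2]{S09} he expressed every edge correlation function as the
expected {\it crop} of a {\it polygonal web}, a system of branching walks that
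runs backwards in time. His proof builds a martingale from a branching process
of signed marker configurations and checks the martingale property by an
infinitesimal analysis of the field. It takes as input a factorisation lemma
from \cite{S08} and the existence and continuity of the correlation functions,
which are obtained from the defective disagreement loop dynamics. We know of no
other proof.

The purpose of this paper is to prove the same theorem by a finite
combinatorial identity and an integration. Let the particles run on after they
have been annihilated, so that their paths are independent. If two paths cross,
and $X_a,X_b$ indicate that they are alive just before the crossing, then the
first is alive just after it with indicator
\[ X_a-X_aX_b. \]
Repeated substitution writes the event defining a correlation as a signed sum
over graphs, with a minus sign for each branching. These are the crop graphs,
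and Mecke's formula shows that they have the same intensity among the
independent paths as in the web. A second finite identity disposes of the rule
that stops separated web edges. No martingale or differential equation is
needed, and no prior information on the correlations.

Several ingredients have earlier sources. The weight computation in Lemma
\ref{OUT}(a) is the one behind the dynamic representation in \cite{AS,S08}. The
sweep rules of Section \ref{PROOF} are Schreiber's edge marker process with its
randomness fixed in advance, and Lemma \ref{SEP} is a pathwise counterpart of
\cite[Lemma 3]{S08}. Following collisions backwards is the usual way of
iterating a kinetic hierarchy, such as that of ballistic annihilation
\cite{PTD}. Annihilated particles are also kept as ghosts in \cite{Sn}, where
they lead to determinantal formulae, and graphs with T-shaped nodes are counted
by a sweep encoding in \cite{K}.

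Section \ref{FIELD} recalls the field, Section \ref{DYN} its dynamic
representation, and Section \ref{WEB} the web and its crop. The theorem is
stated in Section \ref{RES} and proved in Section \ref{PROOF}. Section
\ref{CONT} contains a continuity statement, which identifies our pointwise
definition of the correlation functions with that of \cite{S09}.

\section{Consistent polygonal Markov fields}\label{FIELD}

Let $D$ be a bounded open convex subset of the plane, and write $[[A]]$ for the
set of lines hitting $A$. The {\it activity measure} $\M$ is a measure on lines
with a locally bounded density with respect to the isometry-invariant measure.
We restrict it to $[[D]]$, where it is finite. For a finite family $X$ of
segments put
\[ L(X)=\sum_{e\in X}\M([[e]]). \]
Subdividing a segment does not change $L$.

An {\it admissible configuration} is a finite family of segments in $\bar D$,
called edges, which lie on distinct lines of $[[D]]$, meet in $D$ only at common
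endpoints, and are such that each endpoint in $D$ belongs to exactly two of
them. Let $\Gamma_D$ be the set of these configurations. The consistent field
$\mathcal A_D$ has the law
\begin{equation}\label{GIBBS}
 \mathbb P(\mathcal A_D\in d\gamma)=Z^{-1}e^{-L(\gamma)}
 \prod_{e\in\gamma}\M(dl[e]),\qquad \gamma\in\Gamma_D,
\end{equation}
where $l[e]$ is the line of $e$ and $Z$ is the normalising constant. There is a
whole-plane field whose restriction to each such $D$ has this law
\cite[Theorem 2]{S08}, so its correlations can be computed in $D$.

\section{Dynamic representation and free walks}\label{DYN}

\paragraph{Windows and anchors}
Fix compact convex {\it windows} $(D_t)_{t\in[0,1]}$ which grow strictly, and
continuously in the Hausdorff metric, from a single point to $\bar D$. The
{\it time} of $x\in\bar D$ is $t(x)=\min\{t:x\in D_t\}$. Call a line of $[[D]]$
{\it regular} if it contains no segment of any $\partial D_t$. Almost every line
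is regular. Indeed, such segments never cross, so those joining two fixed
parallel lines have monotonically related endpoints and form a null set.

The function $t(\cdot)$ has convex sublevel sets, and each of its level sets
lies in the boundary of a window. On a regular line $l$ it therefore has a
unique minimum point, the {\it anchor} of $l$, and increases strictly on either
side of it. Motion towards the anchor is {\it inward}, and motion away from it
{\it outward}.

We ignore null sets of lines throughout. An anchor can still fall on a crossing
of two lines. It is then regarded as lying infinitesimally beside the crossing,
on its own line. Thus a crossing $y=l\cap l'\in D$ cuts each of the two lines
into an inner half, which contains the anchor, and an outer half. We shall use
the following fact:
\begin{equation}\label{QUAD}
 \text{the closed quadrant spanned by the outer halves meets $D_{t(y)}$ only
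 in $y$.}
\end{equation}
The outer halves themselves have times greater than $t(y)$. If, say, the anchor
of $l$ is not at $y$, then the segment from it to any interior point of the
quadrant crosses the outer half of $l'$, and \eqref{QUAD} follows by convexity.
If both anchors are at $y$, then $D_{t(y)}$ meets the two lines only in $y$ and
so misses one of any two adjacent open quadrants. We displace the anchors so
that such a quadrant is the outer one.

Call a sequence of lines $(g_1,\dots,g_n)$ a {\it chain} if consecutive lines
cross in $D$ and the times $t(g_j\cap g_{j+1})$ increase strictly. For any
measure $\mathcal N$ on lines with total mass $m$,
\begin{equation}\label{CHAIN}
 \mathcal N^{\otimes n}(\text{chains})\le \frac{m^n}{\lfloor n/2\rfloor!},
\end{equation}
because at most one permutation of the pairs $(g_1,g_2),(g_3,g_4),\dots$ puts
their crossing times in strictly increasing order.

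\paragraph{Free systems}
A {\it walk} is a polygonal path which moves outward on each of its lines and
ends on $\partial D$. The random walk from a given point of a given line turns
at rate $\M(dl')$ onto each line $l'$ that it crosses. By \eqref{CHAIN} it turns
finitely often. Hence the weights
\begin{equation}\label{WALK}
 e^{-L(w)}\prod_{l'}\M(dl')\quad\text{of the walks $w$ with a given start have
 total mass }1,
\end{equation}
where the product is over the lines onto which $w$ turns.

A {\it source} emits two walks, and is of one of two kinds.
\begin{description}
 \item[(Line)] A line $l$, with weight $\M(dl)$. The walks leave its anchor in
  opposite directions. One of them is trivial if the anchor is on $\partial D$.
 \item[(Vertex)] An unordered pair of lines $l,l'$ crossing in $D$, with weight
  $\M(dl)\M(dl')$. One walk leaves the crossing along each line.
\end{description}
Let $c<\infty$ be the total weight of all sources. A {\it free system} $\omega$
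is a finite set of sources together with their walks, in which no line carries
more than one segment. The walks may cross. Run them in increasing time, and
declare two walks dead from the point where they meet while both are alive. The
live parts form a configuration $\gamma(\omega)\in\Gamma_D$. The dynamic
representation \cite[Theorem 3]{S08} says that $\gamma(\omega)$ has the law
\eqref{GIBBS} when the sources are Poisson and the walks independent. We shall
not assume this, as it is the case of Lemma \ref{OUT} with no markers.

\section{Polygonal web}\label{WEB}

A {\it marker collection} $(\bar l,\bar x)=(l_i,x_i)_{i=1}^k$ consists of
distinct pairs with $x_i\in l_i\cap D$, no three different lines $l_i$ being
concurrent. Marker lines may coincide. A point $x_i$ may also lie on a different
marker line, which is the {\it singular} case. A side of $x_i$ on $l_i$ is then
prescribed, and $x_i$ is regarded as lying infinitesimally on that side. The
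proof in \cite{S09} uses the outer side, but any choice will do here. A marker
at its own anchor is put on either side of it. The construction below
presupposes that an edge on a marker line has a well-defined growth tip, so the
windows are understood to be such that the marker lines are regular.

\subsection{Construction of the web}

The web $\W=\W^{\M}_D[(\bar l,\bar x)]$ of \cite{S09} grows while the window
shrinks from $D_1$ to $D_0$.
\begin{description}
 \item[(W:Grow)] A germ waits at each $x_i$ until the boundary of the window
  reaches it. It then becomes the tip of an edge, and moves inward along $l_i$
  with the boundary. Tips end at the anchor of their line, and a tip that
  reaches a germ on its own line merges with it. From now on we count waiting
  germs among the tips.
 \item[(W:Branch)] At rate $\M(dl')$, a tip crossing $l'$ emits an offspring
  edge, which grows inward along $l'$.
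 \item[(W:Force)] A tip crossing a line that carries another tip always emits an
  offspring along that line. This offspring is called {\it forced}.
 \item[(W:Terminate)] A tip dies with probability $\M([[dx]])$ while it traverses
  $dx$.
 \item[(W:Stop)] A tip is {\it separated} if its line misses the convex hull of
  all the other tips. A separated tip is removed at once.
\end{description}
We write $\W^\circ$ for the web grown without {\bf (W:Stop)}.

\subsection{Crop functional}

A {\it branch} starts at a germ and follows the growth of the web to the end of
some edge, possibly passing from edges to their offspring on the way. Take at
least one branch from each germ, let these branches grow together, and stop any
that meet coming from different lines. What they trace is a {\it crop graph}
$\varrho$. At each offspring point that it reaches, $\varrho$ goes straight,
turns, or does both. The last case is a {\it branching}, and $b(\varrho)$ is the
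number of branchings.

The graph is {\it normal} if it enters a forced edge only when it has a tip on
the line of that edge, and if any two of its tips on a common line are
eventually joined along that line. The {\it crop} is
\begin{equation}\label{CROP}
 \crop(\W)=\sum_{\varrho\text{ normal}}(-1)^{b(\varrho)}.
\end{equation}
This is formula (11) of \cite{S09}. The M\"obius form (8) there is the same sum,
with $\varrho$ indexed by its minimal collection of $k+b(\varrho)$ branches.

Three details of the verbal definition need to be fixed. We fix them as the
proof in \cite{S09} does, in the rules of its edge marker process. First, an
offspring removed at birth still counts as an edge, of length zero. Second, if a
forced offspring would duplicate an edge passing through the same point, that
edge serves as the offspring. Several branches may then share a terminal point,
and they are counted separately. Third, normality requires collinear germs to be
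joined too.

\section{Polygonal web representation of edge correlations}\label{RES}

\paragraph{Edge correlation functions}
A family of segments {\it covers} the markers if, for each $i$, it has a segment
on $l_i$ containing $x_i$. In the singular case that segment must extend to the
prescribed side. The correlation function $\phi(\bar l,\bar x)$ is the
probability element of this event for the field, divided by one factor
$\M(dl_i)$ for each different marker line.

To write it down, consider any class $\mathcal X$ of objects built from segments
on finitely many lines, among which all the marker lines occur. Give
$X\in\mathcal X$ the weight $\nu(dX)=e^{-L(X)}\prod\M(dl')$, the product being
over its non-marker lines. That is,
\begin{equation}\label{NU}
 \int_{\mathcal X}F\,d\nu=\sum_{n\ge0}\frac1{n!}\int\sum_X F(X)\,e^{-L(X)}\,
 \M(dl'_1)\cdots\M(dl'_n),
\end{equation}
where $X$ ranges over the objects whose lines are exactly the marker lines and
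$l'_1,\dots,l'_n$. When objects are assembled from parts, $\nu$ is the product
of the weights of the parts, by the usual regrouping of the factors $1/n!$.
Singling out the marker lines in \eqref{GIBBS} gives
\begin{equation}\label{PHI}
 \phi(\bar l,\bar x)=Z^{-1}\int_{\Gamma_D}\one\{\gamma\text{ covers the
 markers}\}\,d\nu .
\end{equation}
We take this as the value of $\phi$ at every collection. The next lemma, which
the proof of the theorem does not use, shows that it is the continuous version
considered in \cite{S09}, with one-sided limits at singular collections.

\begin{lemma}\label{REG}
For each $k$ the function \eqref{PHI} is bounded. It is continuous as long as
the pattern of coinciding marker lines, and the side of each $l_j\ne l_i$ on
which each $x_i$ lies, are kept fixed.
\end{lemma}

\paragraph{Representation theorem}

\begin{theorem}\label{MAIN}
For every marker collection in $D$ the crop is integrable, and
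\[ \phi(\bar l,\bar x)=\E\crop\bigl(\W^{\M}_D[(\bar l,\bar x)]\bigr). \]
Moreover, the webs can be coupled so that $\crop(\W)=\crop(\W^\circ)$ almost
surely. Both statements remain true if {\bf (W:Stop)} is replaced by any rule
that removes tips only when they are separated.
\end{theorem}

The first statement is \cite[Theorem 2]{S09}. The last contains Remark 1 of that
paper.

\section{Proof of Theorem \ref{MAIN}}\label{PROOF}

For a finite set of lines, call their anchors and their crossings in $D$
{\it sites}. The sites cut the chords $l\cap D$ into open intervals, called
{\it slots}. To {\it sweep} is to visit the sites in order of decreasing time.
Ties are broken arbitrarily, except that a crossing precedes an anchor displaced
from it. Let $\Omega$ be the class of free systems in which all marker lines
occur, and let $|\omega|$ be the number of lines of $\omega$.

\paragraph{Diagrams}
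A {\it diagram} is a finite family of segments on distinct lines which covers
the markers and has the following form. Orient each segment inward, treating it
as two segments if its anchor is an interior point. Each segment starts at a
marker of its own line or at a node, and ends at its anchor or at a node. Nodes
lie in $D$ and are of four kinds:
\begin{itemize}
 \item a {\it turn}, where one segment ends and another starts;
 \item a {\it branching}, where one passes through and another starts;
 \item a {\it collision}, where two segments end;
 \item a {\it death}, where one segment ends on an extra line, its {\it stub}.
\end{itemize}
Segments on different lines have no other common points in $D$. Stubs carry no
segments, are different for different deaths, and count among the lines of the
diagram in \eqref{NU}. Let $\G$ be the class of diagrams and $b(\varrho)$ the
number of branchings of $\varrho\in\G$.

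Read outward, a diagram is a family of initial pieces of walks. Its collisions
and deaths are vertex sources, the stub being the second line at a death. The
anchors it reaches are line sources. Each piece runs through turns until it ends
at a marker, or against another piece at a branching. We write
$\varrho\prec\omega$ if these sources belong to $\omega$ and the pieces are
initial pieces of their walks in $\omega$.

\paragraph{Inclusion--exclusion}

\begin{lemma}\label{IE}
For every $\omega\in\Omega$,
\[ \one\{\gamma(\omega)\text{ covers the markers}\}
   =\sum_{\varrho\prec\omega}(-1)^{b(\varrho)}, \]
and the sum has at most $36^{|\omega|}$ terms.
\end{lemma}

\begin{proof}
If $\omega$ does not cover the markers, both sides vanish. Otherwise, for each
slot $p$ on a walk let $X_p$ indicate that the walk is alive on $p$. The left
side is the product of the $X_p$ over the slots containing markers.

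Sweep the sites, and at each one substitute for the variables of the slots just
outward of it. On the first slot of a walk the variable equals $1$. It does not
change at a site that the walk passes or turns at alone. Where two walks cross,
going from slots $a,b$ to slots $a',b'$ respectively,
\[ X_{a'}=X_a-X_aX_b,\qquad X_{b'}=X_b-X_aX_b,\qquad X_{a'}X_{b'}=0. \]
Discard a monomial if it contains $X_{a'}X_{b'}$, and otherwise use the first
two identities. Reduce by $X_p^2=X_p$, but do not collect like terms.

At the end every term is $\pm1$. The slots visited in forming a term make up
initial pieces of walks which cover the markers and never cross. We let a piece
end against another one if it was brought in by a choice of $-X_aX_b$, and at
its last marker otherwise. This is a diagram $\varrho\prec\omega$, and the term
equals $(-1)^{b(\varrho)}$. Conversely, each $\varrho\prec\omega$ prescribes the
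choice at every crossing, and so arises exactly once.

For the count, let $\omega$ have $N\le2|\omega|$ walks. Record for each walk
whether its piece is empty, ends at its last marker, or ends at a branching. Now
run the pieces in increasing time. Whenever two of them meet, exactly one ends,
and we record which. These data determine $\varrho$, and they take at most
$3^N2^N$ values.
\end{proof}

\paragraph{Integrating out the walks}

\begin{lemma}\label{OUT}
We have $Z=e^c$, and for measurable $F\ge0$:
\begin{itemize}
 \item[(a)] if $F$ vanishes on configurations not covering the markers, then
  $\int_\Omega F(\gamma(\omega))\,d\nu=\int_{\Gamma_D}F\,d\nu$;
 \item[(b)] $\int_\Omega\sum_{\varrho\prec\omega}F(\varrho)\,d\nu
  =e^c\int_{\G}F\,d\nu$;
 \item[(c)] for $C\ge1$, the integral $\int_\Omega C^{|\omega|}\,d\nu$ has a
  finite bound depending only on $C$, $k$ and $\M([[D]])$.
\end{itemize}
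\end{lemma}

\begin{proof}
(a) Orient the edges of a covering configuration $\gamma$ outward. The anchors
lying on their edges, and the vertices with two outgoing edges, are sources. The
other vertices in $D$ are turns of one walk or meetings of two. Thus
$\gamma(\omega)=\gamma$ exactly when $\omega$ arises from $\gamma$ by continuing
both walks beyond each meeting, in any way. All marker lines already occur in
$\gamma$, so the continuations turn only onto non-marker lines. By \eqref{WALK}
their total weight is $1$.

(b) The systems $\omega\succ\varrho$ arise by continuing each piece of
$\varrho$, running the unused walks of its sources, and adding a finite set of
further sources with their walks. Again all new lines are non-marker lines. Each
walk has total weight $1$, and the further sources contribute
$\sum_jc^j/j!=e^c$. With no markers the only diagram is the empty one, so (a)
and (b) give $Z=\nu(\Omega)=e^c$.

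(c) Drop the factor $e^{-L}$ and weight every line by
$\mathcal N=C(\M+\sum_i\delta_{l_i})$, of total mass $m$. The sources then have
total weight at most $m+m^2$. A walk is determined by its start and the chain of
lines onto which it turns. By \eqref{CHAIN} these chains have total weight at
most $S=\sum_{n\ge0}m^n/\lfloor n/2\rfloor!<\infty$. Summing over finite sets of
sources bounds the integral by $\exp((m+m^2)S^2)$.
\end{proof}

\paragraph{Diagrams in the web}
We draw all the randomness of the web in advance. Give each marker line two
independent Poisson processes of lines crossing it in $D$, both of intensity
$\M$: its {\it children} and its {\it killers}. A child is {\it born} where it
crosses its parent. Treat each child in the same way, independently, except that
the children of a line born at $y$ must cross it at times less than $t(y)$. A
line of descent read backwards is a chain, so by \eqref{CHAIN} we obtain
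finitely many lines almost surely.

Let a tip on $l$ emit an offspring when it crosses a child of $l$, and die when
it crosses a killer of $l$. Tips on a line born at $y$ stay in $D_{t(y)}$, and
no part of a line is traversed twice. This therefore realises {\bf (W:Branch)}
and {\bf (W:Terminate)}, for $\W$ and $\W^\circ$ simultaneously.

Sweep the sites of all these lines. The {\it state} of a growing crop graph is
the set of slots holding its tips, and we write unions of such sets as products.
Initially it consists of the slots of the markers. A tip {\it arrives} at a site
if that site is the inner end of its slot, and is {\it coupled} if the state has
another slot on the same line. Let $\zeta$ be the set of tips not arriving at
the current site. At a crossing of $l$ and $l'$, let $a\subset l$ and
$b\subset l'$ be the slots just inward of it. By definition, the normal crop
graphs of $\W^\circ$ and their signs are generated by the following rules, which
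act whenever a tip arrives.
\begin{description}
 \item[(R:Anchor)] At an anchor the state becomes $\zeta$.
 \item[(R:End)] If two tips arrive at a crossing, or one arrives along $l$ and
  $l'$ is a killer of $l$, the state becomes $\zeta$.
 \item[(R:Branch)] If one tip arrives, along $l$, and $l'$ is a child of $l$ or
  carries a tip of $\zeta$, the outcomes are $\zeta a+\zeta b-\zeta ab$
  (straight, turn, branching).
 \item[(R:Pass)] Otherwise a tip arriving along $l$ passes, giving $\zeta a$.
 \item[(R:Normal)] An outcome is discarded if a coupled tip ends or turns at a
  crossing.
\end{description}

\begin{lemma}\label{MECKE}
With the killer taken as the stub at each death, the normal crop graphs of
$\W^\circ$ are diagrams, and for measurable $F\ge0$,
\[ \E\sum_{\varrho\text{ normal}}F(\varrho)=\int_{\G}F\,d\nu . \]
\end{lemma}

\begin{proof}
Coupled tips are always joined, and a line that has lost all its tips is never
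entered again. A normal crop graph thus has a single segment on each line it
uses, and is a diagram. It also has two further properties:
\begin{itemize}
 \item[(i)] each non-marker line carrying a segment is a child of the line from
  which it is first entered in the sweep;
 \item[(ii)] the only killer of a line that meets the segment on that line is
  the stub at its death, if it has one, and every stub is such a killer.
\end{itemize}
Conversely, the rules generate every diagram satisfying (i) and (ii). For
suppose that the diagram enters a line which holds a marker or has been entered
before. As its segment on that line is connected, it has a tip there at that
moment, so {\bf (R:Branch)} allows the entry. Connectedness also ensures that
{\bf (R:Normal)} never applies.

In any diagram, the first entries and the deaths arrange the lines into a forest
rooted at the marker lines, with times decreasing along lines of descent. Apply
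Mecke's formula \cite[Chapter 4]{LP} to this forest, one generation at a time.
For a Poisson process $\Pi$ of intensity $\lambda$ and $f\ge0$ it reads
\[ \E\sum_{z_1,\dots,z_n\in\Pi\text{ distinct}}
   f\bigl(z_1,\dots,z_n,\Pi\setminus\{z_1,\dots,z_n\}\bigr)
   =\int\E f(z_1,\dots,z_n,\Pi)\,d\lambda^{\otimes n}. \]
Each non-marker line $l'$, stubs included, contributes $\M(dl')$. The remaining
killers are still independent Poisson processes, and those of $l[e]$ miss the
segment $e$ with probability $e^{-\M([[e]])}$. The product of these factors is
$\nu(d\varrho)$.
\end{proof}

\paragraph{Separated tips}
Fix the children and killers. Let $\xi$ be a set of slots whose inner ends are
not among the first $r$ sites. Write $V_r(\xi)$ for the sum of the signs of all
ways of applying the rules to $\xi$ at the remaining sites. For $r=0$ and the
initial state this is $\crop(\W^\circ)$.

\begin{lemma}\label{SEP}
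Let $e\in\xi$ lie on $l$, and let all other slots of $\xi$ lie in one open
half-plane $H$ bounded by $l$. Then $V_r(\xi)=V_r(\xi\setminus\{e\})$.
\end{lemma}

\begin{proof}
We use backward induction on $r$. After the last site only the empty state is
possible, and there is nothing to prove. Let $y$ be the next site and put
$V=V_{r+1}$. If no tip arrives at $y$, or $y$ is not a site of $l$, then $e$ has
no influence on the step and all new slots lie in $H$. The induction hypothesis
then applies term by term. If $y$ is the anchor of $l$, the step just removes
$e$.

It remains to treat a crossing $y=l\cap l'$ at which some tip arrives. Let $a,b$
be as in the rules, and let $\eta$ consist of the tips other than $e$ that do
not arrive. We show that both sides equal $V(\eta)$.

Suppose that $b\subset H$. The outer half of $l'$ is then outside $H$, so $e$
alone arrives and $V_r(\xi\setminus\{e\})=V(\eta)$. Since $e$ is not coupled,
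$\xi$ becomes $\eta$, $\eta a$ or $\eta a+\eta b-\eta ab$. By induction $a$ can
be deleted from each term, which leaves $V(\eta)$.

Suppose that $b\not\subset H$, so that $H$ contains the outer half of $l'$. A
tip that does not arrive has its inner end in $D_{t(y)}$, so by \eqref{QUAD} it
is not in the closed outer quadrant. Hence $\eta$, and also $e$ unless it
arrives, lie strictly on the same side of $l'$ as $a$. In particular no arriving
tip is coupled. Each of $\xi$ and $\xi\setminus\{e\}$ therefore becomes one of
\[ \zeta,\qquad \eta a,\qquad \zeta b,\qquad \zeta a+\zeta b-\zeta ab,
   \qquad\text{with }\zeta=\eta\text{ or }\zeta=\eta e. \]
By induction, applied to the line $l'$, we can delete $b$ from each term. This
leaves $V(\eta)$, $V(\eta a)$ or $V(\eta e)$. By induction applied to $l$, all
three equal $V(\eta)$.
\end{proof}

\paragraph{Completing the proof}
The normal crop graphs of $\W$ are generated by the same rules as those of
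$\W^\circ$, except that a stopped tip is deleted from every state containing it.
The other tips of such a state are tips of the web, so they lie strictly on one
side of the line of the stopped tip. By Lemma \ref{SEP} the deletion does not
change $V_r$. The signed sum of $V_r$ over the current states is thus constant
during the sweep. It equals $\crop(\W^\circ)$ at the start and $\crop(\W)$ at
the end. This holds whichever separated tips are stopped, and whenever they are.

Lemmas \ref{IE} and \ref{OUT}(b,c) give
$\nu(\G)\le e^{-c}\int_\Omega36^{|\omega|}\,d\nu<\infty$. By Lemma \ref{MECKE}
the crop is therefore integrable, and the integrals below converge absolutely.
Using \eqref{PHI} and Lemmas \ref{OUT}(a), \ref{IE}, \ref{OUT}(b) and
\ref{MECKE} in turn, we obtain
\begin{align*}
 \phi(\bar l,\bar x)
 &=e^{-c}\int_\Omega\one\{\gamma(\omega)\text{ covers the markers}\}\,d\nu
  =e^{-c}\int_\Omega\sum_{\varrho\prec\omega}(-1)^{b(\varrho)}\,d\nu\\
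 &=\int_{\G}(-1)^{b(\varrho)}\,d\nu=\E\crop(\W^\circ)=\E\crop(\W).
\end{align*}
This proves Theorem \ref{MAIN}. \qed

\section{Proof of Lemma \ref{REG}}\label{CONT}

Take as windows the intersections of $\bar D$ with growing concentric discs, so
that every line of $[[D]]$ is regular. Expand \eqref{PHI} as in \eqref{NU}.
Since $\gamma(\omega)$ has at most $|\omega|$ lines, Lemma \ref{OUT}(a,c) with
$C=2$ bounds the $n$th term by $K2^{-n}$, where $K$ depends only on $k$ and
$\M([[D]])$. This gives boundedness, and reduces continuity to that of each
term.

For fixed $n$ the integrand is bounded by a constant depending on $n+k$. Let the
collections converge as in the lemma. For almost all $l'_1,\dots,l'_n$, the
order of the crossings and markers along each line is eventually the same as in
the limit. The covering configurations then correspond one to one, and their
energies $L$ converge. A crossing of two marker lines that tends to $\partial D$
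does not disturb this correspondence: their edges end there if both reach it,
and a single edge passes through it. Bounded convergence finishes the proof.
\qed

\end{document}
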